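\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ba}{{\bf a}}
\newcommand{\xb}{\bar x}
\begin{document}

\title{Spin structure in the covariant parton model:\\
the complete set of relations and the range of the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariant quark-parton model is solved in the Bjorken limit for massive quarks in an arbitrary spin state and for a target of arbitrary spin $J$. Necessary and sufficient conditions on the functions $f_1,g_1,g_2,h_1$ are found, together with explicit inversion formulas. In each multipole the function $g_2$ alone fixes both $g_1$ and the transversity. For $J=1/2$ the only linear restriction on $g_2$ is the Burkhardt--Cottingham sum rule. The $SU(6)$ estimate of the first moment $\Gamma_1$ is replaced by optimal bounds valid for every three-quark wave function. For massive quarks the upper bound is stronger than positivity of the quark density. It follows that no valence wave function reproduces the measured axial charge unless the mean of $m^2/E^2$ for the $u$ quarks is at least $0.29$.
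\end{abstract}

\section{Introduction}

Z\'avada \cite{z04,z02,z03} described a target with $J=1/2$ as a system of on-shell quarks of mass $m$, with rest-frame spins parallel or antiparallel to the target spin. He found that $g_1$ and $g_2$ then determine each other. For $m\to0$ he obtained the Wandzura--Wilczek (WW), Burkhardt--Cottingham (BC) and Efremov--Leader--Teryaev (ELT) sum rules \cite{rules}. A quark of energy $E$ contributes to $\Gamma_1$ with the factor $\frac13+\frac{2m}{3E}$, and with $SU(6)$ spin fractions this gives $5/54\le\Gamma_1\le5/18$.

The model was later extended to transverse momentum dependent distributions \cite{tmd} and to quasi-distributions \cite{quasi}. D'Alesio, Leader and Murgia \cite{dlm} solved it for massless quarks in a general spin state and derived positivity bounds. Aslan, Bastami and Schweitzer \cite{abs} showed that the general massive model also has two polarized amplitudes instead of one, and used transversity as a further input. Many-quark states built from spherical waves were studied in \cite{z14}. These studies of structure functions concern $J=1/2$. For higher spins, the known results include multipole sum rules \cite{jm}, a WW-type relation for $J=1$ \cite{ks} and Soffer-type bounds for $J=3/2$ \cite{soffer}.

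Here I answer three questions which, to my knowledge, these works leave open:

1. Exactly which spin functions can the massive model produce, if $J$ and the quark spin state are arbitrary?

2. Does a closed relation between $g_1$ and $g_2$ survive in this generality?

3. Which values of $\Gamma_1$ are possible if nothing is assumed about the spin and orbital structure of the valence state?

\section{Model}

I work in the target rest frame and set the target mass to $1$, so that $m$ equals the parameter $x_0$ of \cite{z04}, with $0<m<1$. I write $p=|\bp|$ and $E=\sqrt{m^2+p^2}$.

Let $b_\pm(\bp)$ annihilate a quark of a given flavour with rest-frame spin up or down. The number density $G=b^\dagger b$ and the spin density $\bs=b^\dagger\boldsymbol\sigma b$ are matrices in the target spin projection $\Lambda=-J,\dots,J$. They can be expanded in the multipoles
\[
Y_L(\bp)=p^L\,t_L({\bf J}\cdot\bp/p),\qquad
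t_L(\Lambda)=\frac{\langle J\Lambda;L0|J\Lambda\rangle}{\langle JJ;L0|JJ\rangle},\qquad L=0,\dots,2J .
\]
The matrix elements of $Y_L$ are homogeneous harmonic polynomials of degree $L$. In particular $Y_0=1$ and $Y_1={\bf J}\cdot\bp/J$.

Rotational covariance allows the terms $Y_L$ in $G$, and the terms $\nabla Y_L$, $\bp Y_L$, $\bp\times\nabla Y_L$ in $\bs$. The product of parity and time reversal selects even $L$ in $G$ and odd $L$ in $\bs$. Parity then removes the vector product. The most general densities are therefore
\begin{equation}
G=\sum_{L\ \rm even}\gamma_LY_L,\qquad
\bs=\sum_{L\ \rm odd}\Big[\frac{\kappa_L}{L}\nabla Y_L+\frac{\alpha_L-\beta_L}{E+m}\,\bp\,Y_L\Big],\qquad
\kappa_L=m\alpha_L+E\beta_L .
\label{dens}
\end{equation}
Expressing the two coefficients in $\bs$ through $\alpha_L,\beta_L$ is an invertible change of variables. I take $\gamma_L,\alpha_L,\beta_L$ to be smooth real functions of $E\ge m$. They vanish for $E\ge(1+m^2)/2$, which is the condition $x\le1$. The model of \cite{z04} is the case $J=1/2$, $\alpha_1=\beta_1$, with polarized distribution $(E+m)\alpha_1$.

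Boosting $m\bs$ from the quark rest frame gives the axial vector
\begin{equation}
a^0=\bp\cdot\bs,\qquad \ba=m\bs+\frac{\bp\,(\bp\cdot\bs)}{E+m}.
\label{axial}
\end{equation}
Inserting (\ref{dens}), one finds for each multipole
\begin{equation}
a^\mu=\alpha_LY_L\,p^\mu+m\,v^\mu,\qquad v^0=\beta_LY_L,\qquad {\bf v}=\kappa_L\nabla Y_L/L .
\label{av}
\end{equation}

Let $\bn$ be the unit vector along the light-cone axis, let $\perp$ denote components orthogonal to it, and put $a^+=a^0+\bn\cdot\ba$. With the notation
\[
\langle\Phi\rangle=\int\frac{d^3p}{E}\,\delta(x-E-\bp\cdot\bn)\,\Phi(\bp),
\]
the distributions are defined by
\begin{align*}
\langle p^+G\rangle&=\sum_L f_1^{(L)}\,Y_L(\bn), &
\langle \ba_\perp\rangle&=\sum_L g_T^{(L)}\,\frac{\nabla_\perp Y_L(\bn)}{L},\\
\langle a^+\rangle&=\sum_L g_1^{(L)}\,Y_L(\bn), &
\frac1m\langle p^+\ba_\perp-\bp_\perp a^+\rangle&=\sum_L h_1^{(L)}\,\frac{\nabla_\perp Y_L(\bn)}{L},
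\end{align*}
and $g_2^{(L)}=g_T^{(L)}-g_1^{(L)}$. For $J=1/2$ these are the usual quark distributions. The spin structure functions follow on summing over flavours with the weights $e_q^2/2$. For $\alpha_1=\beta_1$ one recovers the integrals of \cite{z04}.

\section{Sum rules}

In this section the label $L$ is omitted whenever only one multipole is involved. Put
\[
D=-\partial_x,\qquad \xb=\frac{m^2}{x},\qquad \epsilon=\frac{x+\xb}{2},\qquad
I_k\varphi(\epsilon)=\frac{2\pi}{(k-1)!}\int_\epsilon^\infty(E-\epsilon)^{k-1}\varphi(E)\,dE .
\]
Negative powers of $D$ mean repeated integration from $x$ to $1$.

Let $\cal C$ be the set of smooth functions of $x>0$ which vanish outside $[m^2,1]$. I call a function \emph{symmetric} if it is unchanged by $x\to\xb$. Since $\epsilon=m\cosh\ln(x/m)$, Whitney's theorem on smooth even functions shows that the symmetric elements of $\cal C$ are exactly the smooth functions of $\epsilon\ge m$ which vanish for $\epsilon\ge(1+m^2)/2$.

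Every $W\in\cal C$ has a unique decomposition $W=xX+mZ$ with symmetric $X,Z\in\cal C$. Indeed, writing this equation at $x$ and at $\xb$ gives
\begin{equation}
X=\frac{W(x)-W(\xb)}{x-\xb},\qquad mZ=\frac{xW(\xb)-\xb W(x)}{x-\xb}.
\label{split}
\end{equation}
Both quotients are smooth, because the numerators vanish at the simple zero $x=m$ of the denominator.

The map $\Phi\to\langle\Phi\rangle$ is the horospherical transform on the mass shell \cite{ggv}. Its symmetry for spherically symmetric $\Phi$ appears in Appendix A of \cite{z03}. I need only the following two formulas, valid for any homogeneous harmonic polynomial $Y$ of degree $l$:
\begin{equation}
\langle\varphi Y\rangle=Y(\bn)\,D^l[x^lI_{l+1}\varphi],\qquad
\langle\varphi Y\bp_\perp\rangle=\nabla_\perp Y(\bn)\,D^{l-1}[x^lI_{l+1}\varphi].
\label{basic}
\end{equation}

To prove the first, note that the azimuthal average of $Y(\bp)$ is $p^lP_l(\cos\theta)Y(\bn)$. The $\delta$-function sets $p\cos\theta=x-E$, so that $p^2\sin^2\theta=2x(E-\epsilon)$, and it leaves the measure $2\pi\,dE$ on $E\ge\epsilon$. Rodrigues' formula becomes
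\[
p^lP_l(\cos\theta)=\frac1{l!}\,D^l\big[x^l(E-\epsilon)^l\big].
\]
The derivatives can be taken outside the $E$ integral, since the bracket has a zero of order $l$ at $E=\epsilon$. For the second formula, differentiate the first with respect to the direction of $\bn$. The left side becomes $D\langle\varphi Y\bp_\perp\rangle$, and one integration gives the result.

\medskip\noindent
{\bf Proposition 1.} {\it For even $L$, $f_1=xD^L[x^LF]$ with $F=I_{L+1}\gamma$. For odd $L$, let $X=I_{L+1}\alpha$, $Z=I_{L+1}\beta$ and $W=xX+mZ$. Then
\begin{equation}
g_2=-D^L[x^LW],\qquad g_1=D^{L-1}[x^LA],\qquad h_1=D^{L-1}[x^LB],
\label{rep}
\end{equation}
where $A$ and $B$ are the unique symmetric functions such that}
\begin{equation}
x\,\partial_xW=mB-xA .
\label{AB}
\end{equation}

\noindent
{\it Proof.} The formula for $f_1$ is (\ref{basic}) with $p^+=x$. For odd $L$ put $C=I_L\kappa$, and let a prime denote $d/d\epsilon$. From $I_L\alpha=-X'$ and $I_L(E\beta)=\epsilon I_L\beta+LI_{L+1}\beta$ one has
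\[
C=B+LZ,\qquad B\equiv-mX'-\epsilon Z' .
\]
The components of $\nabla Y_L$ are harmonic of degree $L-1$. At $\bp=\bn$, the polynomial $\bn\cdot\nabla Y_L$ has the value $LY_L(\bn)$ and the transverse gradient $(L-1)\nabla_\perp Y_L(\bn)$. Hence (\ref{av}) and (\ref{basic}) give
\begin{align*}
g_1&=xD^L[x^LX]+mD^L[x^LZ]+mD^{L-1}[x^{L-1}C],\\
g_T&=LD^{L-1}[x^LX]+mD^{L-1}[x^{L-1}C],\\
h_1&=xD^{L-1}[x^{L-1}C]-(L-1)D^{L-2}[x^{L-1}C]-LD^{L-1}[x^LZ].
\end{align*}
The identity $D^k(x\phi)=xD^k\phi-kD^{k-1}\phi$ now yields the stated forms of $g_2$ and $h_1$. Moreover
\begin{equation}
g_T=D^{L-1}\big[x^{L-1}(mB+LW)\big],
\label{gT}
\end{equation}
so that $g_1=g_T-g_2=D^{L-1}[x^{L-1}(mB-x\partial_xW)]$. Finally, $x\partial_x\epsilon=x-\epsilon$ and $x(x-\epsilon)=x\epsilon-m^2$ imply
\[
x\partial_xW=x\,(X+\epsilon X'+mZ')+mB .
\]
This is (\ref{AB}) with the symmetric function $A=-X-\epsilon X'-mZ'$. \hfill$\square$

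\medskip
Since $W$ is a free function, this representation can be reversed. The result is the answer to the first question.

\medskip\noindent
{\bf Proposition 2.} {\it Functions from $\cal C$ arise from densities of the form (\ref{dens}) exactly under the following conditions, imposed separately for each $L$.

(a) For odd $L$, a function $g_2$ occurs if and only if
\begin{equation}
\int_0^1x^kg_2(x)\,dx=0,\qquad k=0,\dots,L-1 .
\label{BC}
\end{equation}
It determines $\alpha$ and $\beta$, and hence $g_1$ and $h_1$. Explicitly, $W=-x^{-L}D^{-L}g_2$, the functions $X,Z$ are given by (\ref{split}), and
\begin{equation}
2\pi\alpha=(-d/dE)^{L+1}X(E),\qquad 2\pi\beta=(-d/dE)^{L+1}Z(E).
\label{inv}
\end{equation}

(b) For odd $L$, a pair $g_1,h_1$ occurs if and only if $A=x^{-L}D^{1-L}g_1$ and $B=x^{-L}D^{1-L}h_1$ are symmetric and
\begin{equation}
L\int_0^1\frac{g_1}{x}\,dx=m\int_0^1\frac{h_1}{x^2}\,dx .
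\label{link}
\end{equation}

(c) For even $L$, a function $f_1$ occurs if and only if $F=x^{-L}D^{-L}(f_1/x)$ is symmetric. Then $2\pi\gamma=(-d/dE)^{L+1}F(E)$.

The resulting quark-target density matrix is nonnegative if and only if, for every $E$,
\begin{equation}
n_\Lambda\ge0\quad(-J\le\Lambda\le J),\qquad k_\Lambda^2\le n_\Lambda\, n_{1-\Lambda}\quad(-J<\Lambda\le J).
\label{pos}
\end{equation}
Here, with $c_\Lambda=\sqrt{(J+\Lambda)(J-\Lambda+1)}$,}
\begin{align*}
n_\Lambda&=\sum_{L\ \rm even}p^L\gamma_L\,t_L(\Lambda)+\sum_{L\ \rm odd}p^{L-1}(E\alpha_L+m\beta_L)\,t_L(\Lambda),\\
k_\Lambda&=c_\Lambda\sum_{L\ \rm odd}p^{L-1}\frac{\kappa_L}{L}\,\big[t_L(\Lambda)-t_L(\Lambda-1)\big].
\end{align*}

\noindent
{\it Proof.} The operator $I_{L+1}$ maps the allowed coefficient functions bijectively onto the symmetric elements of $\cal C$, with inverse $(-d/dE)^{L+1}/2\pi$. This proves (c), since a symmetric function vanishing for $x\ge1$ also vanishes for $x\le m^2$. Together with (\ref{split}), it also shows that $(\alpha,\beta)\to W$ is a bijection onto $\cal C$.

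For $x\le m^2$, the function $D^{-L}g_2$ equals the polynomial $\int_0^1(y-x)^{L-1}g_2(y)\,dy/(L-1)!$. It therefore belongs to $\cal C$ exactly when (\ref{BC}) holds. This proves (a).

For symmetric $A,B\in\cal C$, Eq.~(\ref{AB}) has a solution $W\in\cal C$ exactly when $\int A\,dx=m\int B\,dx/x$. Integrating by parts $L-1$ times gives
\[
\int\frac{g_1}{x}\,dx=(L-1)!\int A\,dx,\qquad \int\frac{h_1}{x^2}\,dx=L!\int\frac Bx\,dx,
\]
so this condition is (\ref{link}). The densities belonging to $W$ reproduce the given $A,B$, because the decomposition in (\ref{AB}) is unique. This proves (b).

The density matrix is
\[
\langle\Lambda'|b^\dagger_{\lambda'}b_\lambda|\Lambda\rangle
=\frac12\begin{pmatrix}G+s_3&s_1+is_2\\ s_1-is_2&G-s_3\end{pmatrix}_{\Lambda'\lambda',\Lambda\lambda}.
\]
By covariance it is enough to take $\bp$ along the third axis. Then $G\pm s_3$ is diagonal, with entries $n_{\pm\Lambda}$. An infinitesimal rotation gives $(\nabla_1+i\nabla_2)Y_L=p^{L-1}[t_L(J_3),J_+]$, so the only nonzero entries of $s_1+is_2$ are $k_\Lambda$, in the positions $(\Lambda,\Lambda-1)$. The matrix thus splits into $2\times2$ blocks on the pairs $(\Lambda,+),(\Lambda-1,-)$ and two single entries $n_{-J}/2$. Their nonnegativity is (\ref{pos}). \hfill$\square$

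\medskip
The last step is Soffer's argument \cite{soffer} applied at fixed $\bp$. For $J=1/2$ and $m=0$, bounds of this kind were given in \cite{dlm}.

The familiar relations are consequences of (\ref{rep}) and (\ref{AB}). Applying $x\partial_x$ to (\ref{gT}), and using $x\partial_xD^{L-1}x^{L-1}=D^{L-1}x^{L}\partial_x$, one finds $x\partial_xg_T=-Lg_1+m\partial_xh_1$. Thus for every real $k$
\begin{equation}
\int_0^1x^k\big[(k+1-L)g_1+(k+1)g_2\big]dx=mk\int_0^1x^{k-1}h_1\,dx .
\label{mom}
\end{equation}
For $L=1$ this is the WW relation with its known mass term \cite{mass}. Without that term it is the family of \cite{z04}, which contains the BC, ELT and WW rules. The derivatives in Proposition 1 make the low moments of the higher multipoles vanish, in agreement with \cite{jm}. For even $L\ge2$, Eq.~(\ref{basic}) shows that the coefficient of $\nabla_\perp Y_L$ in $\langle\bp_\perp G\rangle$ is $\int_x^1f_1\,dy/y$. For $L=2$ this is the relation of \cite{ks} in another normalization.

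For the nucleon, the second question now has a simple answer. With $L=1$, the left side of (\ref{AB}) is
\[
U(x)=g_2(x)+\frac1x\int_x^1g_2(y)\,dy ,
\]
and solving for $A$ and $B$ gives, \emph{for every quark spin state},
\begin{equation}
g_1(x)=-x\,\frac{U(x)-U(\xb)}{x-\xb},\qquad
h_1(x)=\frac xm\,\frac{xU(\xb)-\xb U(x)}{x-\xb}.
\label{main}
\end{equation}

As a check, take $\alpha=\beta$. Then $W=(x+m)X$ and $B=A+X$, so that $U=mX-(x-m)A$. Since $xW=-\int_x^1g_2\,dy$, it follows that
\[
g_1=-\frac{x}{x-m}\,g_2-\frac{x+2m}{x^2-m^2}\int_x^1g_2\,dy ,
\]
which is the formula of \cite{z04}. The reverse formula of \cite{z04}, giving $g_2$ from $g_1$, has no such generalization. By (b), one can choose $A=0$ and any symmetric $B\ne0$ with $\int B\,dx/x=0$, and then $g_1=0$ while $g_2\ne0$.

Equation (\ref{main}) agrees with the counting of amplitudes in \cite{dlm,abs}. There are still two polarized amplitudes, but the two branches $x>m$ and $x<m$ of $g_2$ contain both. At $m=0$ the lower branch disappears, and transversity becomes independent of $g_2$. In practice, therefore, (\ref{main}) is informative for effective quark masses rather than for current masses.

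\section{Valence quarks}

Conditions (\ref{pos}) concern the density of one quark at a time. To find the range of $\Gamma_1$, I now consider the states themselves. Let $\psi_\Lambda$ be any normalized multiplet of spin $J$ and definite parity, containing $N$ on-shell quarks and possibly spectators. As with the spherical waves of \cite{z04,z14}, the sum of the quark momenta is not constrained. The inequalities below are proved at fixed momenta, so they remain valid if such a constraint is added. Their optimality refers to the unconstrained class.

By (\ref{axial}), the vector $\ba/E$ of the $i$-th quark is represented by the operator
\[
\boldsymbol\Sigma_i=\boldsymbol\sigma_i^{\parallel}+r_i\,(\boldsymbol\sigma_i-\boldsymbol\sigma_i^{\parallel}),\qquad r_i=m/E_i ,
\]
where $\boldsymbol\sigma_i^\parallel$ is the component along $\bp_i$. Put $\Delta_i=\langle\psi_J|\Sigma_{i3}|\psi_J\rangle$. The density $a^0$ is odd in $\bp$ and integrates to zero. Hence the first moment $\Delta q=\int g_1^{(1)}dx$ is the sum of the $\Delta_i$ over the quarks of flavour $q$. In this section a long bar denotes the average over the quark energies.

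Introduce an auxiliary spin $J$ and the unit vector $\Psi=(2J+1)^{-1/2}\sum_\Lambda|\Lambda\rangle\otimes\psi_\Lambda$. The Wigner--Eckart theorem gives $\langle\psi_{\Lambda'}|\Sigma_{ik}|\psi_\Lambda\rangle=\Delta_i(J_k)_{\Lambda'\Lambda}/J$, and therefore
\begin{equation}
\Delta_i=\frac{\langle\Psi|O_i|\Psi\rangle}{2J+2},\qquad O_i=2\sum_{k=1}^3J_k^{T}\otimes\Sigma_{ik}.
\label{O}
\end{equation}
The operators $O_i$ are diagonal in all momenta, so the problem reduces to the eigenvalues of finite matrices.

\medskip\noindent
{\bf Proposition 3.} {\it For any $J\ge1/2$,}
\begin{equation}
-\frac{J}{J+1}\le\Delta_i\le\frac{1+\overline{\sqrt{(2J-1)^2+8Jr_i^2}}}{2J+2}.
\label{one}
\end{equation}

\noindent
{\it Proof.} For $\bp_i$ along the third axis, $O_i=2J_3\sigma_3+2r_i(J_1\sigma_1-J_2\sigma_2)$. On the pair $|\Lambda,\uparrow\rangle,|\Lambda-1,\downarrow\rangle$ it acts as
\[
2\begin{pmatrix}\Lambda&r_ic_\Lambda\\ r_ic_\Lambda&1-\Lambda\end{pmatrix},
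\quad\text{with eigenvalues}\quad
1\pm\sqrt{(1-r_i^2)(2\Lambda-1)^2+r_i^2(2J+1)^2}.
\]
The root is largest for $\Lambda=J$, and it never exceeds $2J+1$. The two remaining states have the eigenvalue $-2J$. Equation (\ref{O}) now gives (\ref{one}). \hfill$\square$

\medskip
For $J=1/2$ the upper limit is the average of $\frac13+\frac23r_i$. So the factor calculated in \cite{z04} for one particular spherical wave is the maximum over all states. However, several massive quarks cannot reach this maximum together.

\medskip\noindent
{\bf Proposition 4.} {\it Let $J=1/2$, and take weights $w_i\ge0$ with sum $w>0$. Then
\begin{equation}
-\frac w3\le\sum_{i=1}^Nw_i\Delta_i\le\frac13\,\overline{\lambda(r_1,\dots,r_N)},
\label{many}
\end{equation}
where $\lambda$ is the largest root of
\begin{equation}
\lambda-w=\sum_{i=1}^N\frac{4w_i^2r_i^2}{\lambda+w-2w_i}.
\label{sec}
\end{equation}
For colour-singlet states $uud$ of positive parity, with $w_1=w_2$, neither limit can be improved. This holds for every prescribed probability density of the energies that is symmetric in the two $u$ quarks.}

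\medskip\noindent
{\it Proof.} Fix the momenta. By the previous proof, $O_i$ has the eigenvalues $1\pm2r_i,-1,-1$, so
\[
O_i+1=2(1+r_i)P_{i+}+2(1-r_i)P_{i-}.
\]
For $\bp_i$ along the third axis, $P_{i\pm}$ projects the auxiliary spin and the $i$-th spin onto $(|\!\uparrow\uparrow\rangle\pm|\!\downarrow\downarrow\rangle)/\sqrt2$. For other directions each of the two spins is rotated, and the states stay maximally entangled. The lower limit follows from $O_i\ge-1$.

The partial trace of a maximally entangled projector over either spin is $1/2$. Hence $P_{ia}P_{jb}P_{ia}=\frac14P_{ia}$ for $i\ne j$ and $a,b=\pm$. Whatever the directions of the momenta,
\[
\|P_{ia}P_{jb}\|=\tfrac12\quad(i\ne j),\qquad \|P_{ia}P_{ib}\|=\delta_{ab}.
\]
These numbers are the scalar products of the vectors $y_{i\pm}=(e_0\pm e_i)/\sqrt2$, where $e_0,\dots,e_N$ are orthonormal.

Let $\mu,\nu$ run over the pairs $(i,\pm)$, and put $\omega_{i\pm}=2w_i(1\pm r_i)\ge0$. Then $w+\sum w_iO_i=V^\dagger V$, where $V$ is the column of operators $\sqrt{\omega_\mu}P_\mu$. This operator has the same norm as $VV^\dagger$, whose blocks are $\sqrt{\omega_\mu\omega_\nu}P_\mu P_\nu$. The norm of a block matrix does not exceed the norm of the matrix of block norms. The latter is here the Gram matrix of the vectors $\sqrt{\omega_\mu}\,y_\mu$, so its norm is $\|\sum\omega_\mu y_\mu y_\mu^T\|$.

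Consequently $\sum w_iO_i$ is bounded by the largest eigenvalue of $T=\sum\omega_\mu y_\mu y_\mu^T-w$. The nonzero entries of this matrix are
\[
T_{00}=w,\qquad T_{ii}=2w_i-w,\qquad T_{0i}=T_{i0}=2w_ir_i .
\]
Eliminating the components $i\ge1$ from its eigenvalue equation gives (\ref{sec}). Averaging over the momenta in (\ref{O}) proves the upper limit.

To show optimality, first let all momenta point along the third axis. Identify $e_0$ with the state having all spins up, and $e_i$ with the state in which the auxiliary spin and the $i$-th spin are reversed. On these states $\sum w_iO_i$ acts exactly as $T$. So it has a unit eigenvector $\xi(E_1,E_2,E_3)$ with eigenvalue $\lambda$.

Now consider the configurations with $E_1>E_2$, with $\bp_1$ along the positive third axis, with $p_{2y}=0<p_{2x}$, and with $p_{3y}>0$. Almost every configuration is obtained from one of these in a unique way by a rotation, possibly combined with space inversion and with exchange of the two $u$ quarks. On these configurations set $\Psi=\chi\,\xi$. Choose the scalar amplitude $\chi$ to reproduce the given energy distribution and to vanish unless all three directions lie within an angle $\delta$ of the axis.

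Extend $\Psi$ so that it is invariant under the three kinds of transformations, with rotations acting on the auxiliary spin in the complex conjugate representation. A rotation by $2\pi$ acts trivially on four spins $1/2$, so the extension is single valued. The two components of $\Psi$ then form a $J=1/2$ doublet of positive parity. With the antisymmetric colour factor they obey the Pauli principle. Since $\sum w_iO_i$ is invariant under the same transformations, its expectation value is $\overline{\lambda}+O(\delta)$. For the lower limit, replace $\xi$ by the state with only the auxiliary spin down, which has the eigenvalue $-w$. \hfill$\square$

\medskip
The same construction shows that (\ref{one}) is optimal. One replaces the quarks $2$ and $3$ by distinguishable spinless spectators, giving one of them spin $1/2$ if $J$ is an integer.

The use of an auxiliary spin and of overlapping entangled projectors comes from the theory of optimal quantum cloning. For static quarks, $r_i=1$, the upper limit in (\ref{many}) is a form of the singlet monogamy bound of Kay, Kaszlikowski and Ramanathan \cite{kkr}. Proposition 4 extends it to arbitrary intrinsic motion.

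For equal weights, (\ref{sec}) is a quadratic equation with the root $\lambda=1+[(N-1)^2+4\sum r_i^2]^{1/2}$. By concavity of the square root, $N$ quarks of flavour $q$ therefore obey
\begin{equation}
-\frac N3\le\Delta q\le\frac13\Big[1+\sqrt{(N-1)^2+4N\,\overline{r_q^2}}\,\Big].
\label{flav}
\end{equation}
The average is fixed by the unpolarized distribution $q(x)=f_1^{(0)}(x)$. Using $2\pi\gamma_0=-F'$ with $F=q/x$, and $|dE|/p=dx/x$ on each branch $x=E\pm p$, one gets
\[
N\,\overline{r_q^2}=-2m^2\int\frac pE\,F'\,dE=2m^4\int\frac{F\,dE}{pE^2}
=\int_0^1q(x)\Big(\frac{2m^2}{x^2+m^2}\Big)^2dx .
\]
The upper limit in (\ref{flav}) does not follow from positivity. For two static $u$ quarks, (\ref{pos}) allows $\Delta u=2$, whereas (\ref{flav}) gives $\Delta u\le4/3$.

Finally, assume as in \cite{z04} that only the valence quarks $uud$ contribute to the proton spin functions, but drop $SU(6)$. There are three consequences.

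{\it i)} For $\Gamma_1=(4\Delta u+\Delta d)/18$ the weights are $(4,4,1)$, and the optimal limits are
\begin{equation}
-\frac16\le\Gamma_1\le\frac{\overline{\lambda}}{54},\qquad
\lambda-9=\frac{64(r_1^2+r_2^2)}{\lambda+1}+\frac{4r_3^2}{\lambda+7}.
\label{G1}
\end{equation}
For $r_i\to0$ the upper limit is $1/6$, three times the $SU(6)$ value. For $r_i\to1$ one has $\lambda^3-\lambda^2-197\lambda-963=0$, so $\lambda\simeq16.49$. The upper limit is then $0.305$, compared with the $SU(6)$ value $5/18\simeq0.278$.

{\it ii)} The total quark spin satisfies
\[
-1\le\Delta u+\Delta d\le\frac13\Big[1+2\sqrt{1+3\,\overline{r^2}}\,\Big],
\]
where the average is over all three quarks. For $r_i\to0$ both limits $\pm1$ are approached. The value $\Delta\Sigma\lesssim1/3$ found for the states studied in \cite{z14} is thus not a bound for all states with $J=1/2$.

{\it iii)} Combining the upper limit for $u$ with the lower limit for $d$ gives
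\begin{equation}
g_A=\Delta u-\Delta d\le\frac13\Big[2+\sqrt{1+8\,\overline{r_u^2}}\,\Big].
\label{gA}
\end{equation}
The right side runs from $1$ for massless quarks to the $SU(6)$ value $5/3$ for static ones. I do not claim that it is optimal in between. The measured value $g_A\simeq1.275$ \cite{pdg} requires
\[
\overline{r_u^2}\ge\frac{(3g_A-2)^2-1}{8}\simeq0.29 .
\]
So the massless valence model cannot satisfy the Bjorken sum rule with the measured $g_A$, whatever its wave function. It needs either a large effective mass or polarized sea quarks.

\section{Summary}

The following results hold for on-shell quarks of fixed mass in the Bjorken limit. Quark-gluon correlations and QCD evolution are not included.

1) For every target spin, Proposition 2 gives all constraints on $f_1,g_1,g_2,h_1$ that follow from a covariant, nonnegative quark density. It also reconstructs this density explicitly.

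2) For $m>0$, the function $g_2$ determines $g_1$ and the transversity in every quark spin state. For the nucleon the relation is (\ref{main}), and the formula of \cite{z04} is a special case of it.

3) The factor $\frac13+\frac{2m}{3E}$ is the largest contribution of one quark to $\Delta q$ for $J=1/2$. Its optimal counterpart for any $J$ is (\ref{one}).

4) For three valence quarks, the optimal limits on $\Gamma_1$ without $SU(6)$ are (\ref{G1}). The related bound (\ref{gA}) excludes every purely valence description of the axial charge by ultrarelativistic quarks.

\begin{thebibliography}{99}
\bibitem{z04} P.~Z\'avada, \emph{Proton spin structure and intrinsic motion of the constituents}, hep-ph/0408182.
\bibitem{z02} P.~Z\'avada, Phys. Rev. D {\bf 65}, 054040 (2002), hep-ph/0106215.
\bibitem{z03} P.~Z\'avada, Phys. Rev. D {\bf 67}, 014019 (2003), hep-ph/0210141.
\bibitem{rules} S.~Wandzura and F.~Wilczek, Phys. Lett. B {\bf 72}, 195 (1977); H.~Burkhardt and W.~N.~Cottingham, Ann. Phys. {\bf 56}, 453 (1970); A.~V.~Efremov, O.~V.~Teryaev and E.~Leader, Phys. Rev. D {\bf 55}, 4307 (1997).
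\bibitem{tmd} A.~V.~Efremov, P.~Schweitzer, O.~V.~Teryaev and P.~Z\'avada, arXiv:0903.3490; S.~Bastami {\it et al.}, arXiv:2011.06203.
\bibitem{quasi} F.~Aslan, A.~Tandogan and P.~Schweitzer, arXiv:2605.12373; H.~Sullivan and A.~Tandogan, arXiv:2612.22264.
\bibitem{dlm} U.~D'Alesio, E.~Leader and F.~Murgia, Phys. Rev. D {\bf 81}, 036010 (2010), arXiv:0909.5650.
\bibitem{abs} F.~Aslan, S.~Bastami and P.~Schweitzer, arXiv:2206.07273; see also F.~Aslan {\it et al.}, arXiv:2209.02355.
\bibitem{z14} P.~Z\'avada, arXiv:1307.0699 and arXiv:1401.2364.
\bibitem{jm} R.~L.~Jaffe and A.~Manohar, Nucl. Phys. B {\bf 321}, 343 (1989).
\bibitem{ks} S.~Kumano and Q.-T.~Song, arXiv:2106.15849; S.~Kumano and K.~Kuroki, arXiv:2605.00430.
\bibitem{soffer} J.~Soffer, Phys. Rev. Lett. {\bf 74}, 1292 (1995); D.~Fu, Y.~Dong, S.~Kumano and J.-J.~Xie, arXiv:2602.11587.
\bibitem{ggv} I.~M.~Gel'fand, M.~I.~Graev and N.~Ya.~Vilenkin, \emph{Generalized Functions}, Vol.~5 (Academic Press, 1966).
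\bibitem{mass} J.~L.~Cortes, B.~Pire and J.~P.~Ralston, Z. Phys. C {\bf 55}, 409 (1992); A.~Accardi, A.~Bacchetta, W.~Melnitchouk and M.~Schlegel, arXiv:0907.2942.
\bibitem{kkr} A.~Kay, D.~Kaszlikowski and R.~Ramanathan, Phys. Rev. Lett. {\bf 103}, 050501 (2009).
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\end{thebibliography}

\end{document}
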